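# A short proof of the Goncharov–Kolesnikov theorem on simple double algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov and Kolesnikov proved that there are no simple finite-dimensional Lie double algebras. They also proved that simple finite-dimensional associative double algebras are commutative, and are one-dimensional over an algebraically closed field. We prove all three statements directly from the defining identities, using only elementary linear algebra. The two associative statements turn out to need no hypothesis on the dimension.

## 1. Definitions and results

Let $F$ be any field. A *double algebra* is an $F$-vector space $V$ with a linear map $r\colon V\otimes V\to V\otimes V$. We write $\{a,b\}=r(a\otimes b)$. An *ideal* is a subspace $I$ with
$$\{V,I\}+\{I,V\}\subseteq I\otimes V+V\otimes I.$$
The double algebra is *simple* if $r\neq0$ and its only ideals are $0$ and $V$.

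On a tensor power of $V$, let $r_{ij}$ denote $r$ acting on the factors $i$ and $j$, in that order. Thus $r_{21}(a\otimes b)=\{b,a\}^{(12)}$, where $(12)$ exchanges the two factors. The extended brackets of [GK] are, by definition,
$$\{a,b\otimes c\}_L=r_{12}z,\qquad \{a,b\otimes c\}_R=\{a\otimes b,c\}_L=r_{13}z,\qquad \{a\otimes b,c\}_R=r_{23}z,$$
where $z=a\otimes b\otimes c$. The definitions of [DKV, GK] therefore read as follows.

The double algebra is *Lie* if $\{a,b\}=-\{b,a\}^{(12)}$ and $\{a,\{b,c\}\}_L-\{b,\{a,c\}\}_R^{(12)}=\{\{a,b\},c\}_L$. That is,
$$r_{21}=-r_{12},\qquad r_{12}r_{23}-r_{23}r_{13}=r_{13}r_{12}.\tag{L}$$
This is the well-known associative Yang–Baxter form of the axioms [S].

It is *associative* if $\{a,\{b,c\}\}_L=\{\{a,b\},c\}_L$ and $\{a,\{b,c\}\}_R=\{\{a,b\},c\}_R$. That is,
$$r_{ij}r_{jk}=r_{ik}r_{ij},\tag{A1}$$
$$r_{ik}r_{jk}=r_{jk}r_{ij}\tag{A2}$$
for $(i,j,k)=(1,2,3)$. By permuting factors, these then hold for all distinct $i,j,k$. An associative double algebra is *commutative* if $r_{21}=r_{12}$.

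**Theorem.** *Let $F$ be any field.*

**(a)** *A nonzero finite-dimensional Lie double algebra $V$ whose only ideals are $0$ and $V$ is one-dimensional and has zero bracket. In particular, no finite-dimensional Lie double algebra is simple.*

**(b)** *Every simple associative double algebra is commutative.*

**(c)** *Every simple associative double algebra is finite-dimensional. If $F$ is algebraically closed, it is one-dimensional, with $\{a,b\}=\alpha\,a\otimes b$ for some $\alpha\in F^\times$.*

### What was known

Part (a) answers a question of Kac and is due to Goncharov and Kolesnikov [GK, Theorem 2]. Assuming $\dim V<\infty$, they also proved (b) and the second sentence of (c) [GK, Theorem 3 and Corollary 2]. Gubarev showed that (a) fails in infinite dimension [G1, G2]. An analogue of (a) for nonzero weight is proved in [GG]. These later papers refer to [GK] for (a), and I know of no other proof of the three statements.

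The proof in [GK] first uses the trace form to encode the bracket by an operator $R$ on $\operatorname{End}V$. It translates the axioms into Rota–Baxter and averaging identities for $R$ and its adjoint $R^*$. Then:

- Part (a) uses the Jacobson density theorem.
- Part (b) also uses right ideals and simplicity of irreducible matrix algebras, and the Rota–Baxter property of $R-R^*$.
- Part (c) uses Burnside's theorem and a case analysis with block matrices.

### What is new

The proof below, in Sections 2–4, needs neither this translation nor any structure theory of algebras.

- For (a), I keep the key observation of [GK]: the coefficients of the bracket span an algebra of operators that does not contain the identity, and its invariant subspaces are ideals. Here this is read off from one expansion of (L). A least-rank argument then produces the ideals and replaces the density theorem. That argument is a form of Tominaga's trick for local units [T, Theorem 1]; see also [N].
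- For (b), the argument is different from that of [GK]. We prove the identity $r_{13}r_{24}(r_{34}-r_{43})=0$ and cancel its first two factors. This is in the spirit of Kock's Eckmann–Hilton argument without units [K].
- For (c), the argument is also different. Contracting the bracket with any nonzero functional gives an ordinary product without zero divisors.

To my knowledge, the validity of (b) and (c) in arbitrary dimension is new. So is the classification over an arbitrary field in Section 5, which is a by-product and is not needed for the Theorem.

## 2. Proof of (a)

Let $E=\operatorname{End}V$, with basis $(p_i)$. Write $r=\sum_i p_i\otimes q_i\in E\otimes E$, and let $B$ be the span of the $q_i$. Every $B$-invariant subspace $I\subseteq V$ is an ideal, since $\{V,I\}\subseteq V\otimes I$ and, by skew-symmetry, $\{I,V\}\subseteq I\otimes V$.

By (L) we have $r_{23}r_{13}=r_{12}r_{23}+r_{13}r_{21}$, that is,
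$$\sum_{i,j}p_i\otimes p_j\otimes q_jq_i=\sum_{i,j}\bigl(p_i\otimes q_ip_j+p_jq_i\otimes p_i\bigr)\otimes q_j.\tag{1}$$
The right side lies in $E\otimes E\otimes B$, so $BB\subseteq B$. Also $1\notin B$. Otherwise $1=\sum_i f(p_i)q_i$ for some $f\in E^*$, and applying $f\otimes f\otimes\mathrm{id}$ to (1) gives $1=1+1$ in $E$.

So the set $1+B$ is closed under multiplication and does not contain $0$. Choose $t\in 1+B$ of least rank, and choose $v\in V$ with $w=tv\ne0$. Then $w\notin Bw$. Indeed, if $xw=w$ with $x\in B$, then $(1-x)t\in 1+B$ kills both $\ker t$ and $v$, so it has smaller rank than $t$.

Hence
$$Bw\subsetneq Bw+Fw$$
are two distinct $B$-invariant subspaces, and so two distinct ideals. They must be $0$ and $V$. Thus $V=Fw$ and $BV=0$, which gives $r=0$. ∎

## 3. Proof of (b)

In every associative double algebra, the following holds on $V^{\otimes4}$. The subscripts on the right give the triple $(i,j,k)$ used.
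$$
\begin{aligned}
r_{13}r_{24}r_{34}
&=r_{13}r_{34}r_{23} &&\quad \text{(A2)}_{234}\\
&=r_{14}r_{13}r_{23} &&\quad \text{(A1)}_{134}\\
&=r_{14}r_{23}r_{12} &&\quad \text{(A2)}_{123}\\
&=r_{23}r_{14}r_{12} &&\quad \text{(disjoint factors)}\\
&=r_{23}r_{12}r_{24} &&\quad \text{(A1)}_{124}\\
&=r_{13}r_{23}r_{24} &&\quad \text{(A2)}_{123}\\
&=r_{13}r_{24}r_{43} &&\quad \text{(A1)}_{243}.
\end{aligned}\tag{2}
$$
It remains to cancel $r_{13}r_{24}$ when $V$ is simple.

Let $N=\{b\in V:\{V,b\}=0\}$. For any vector space $W$ and any $t\in V\otimes W$, expanding $t$ in a basis of $W$ shows that
$$(r\otimes\mathrm{id}_W)(u\otimes t)=0\ \text{ for all }u\in V\quad\Longrightarrow\quad t\in N\otimes W.\tag{3}$$
If $b\in N$, then (A1) gives
$$r_{12}(u\otimes\{b,c\})=r_{13}(\{u,b\}\otimes c)=0$$
for all $u,c\in V$. By (3), $\{N,V\}\subseteq N\otimes V$, so $N$ is an ideal. It is proper because $r\ne0$. Hence $N=0$, and the conclusion of (3) becomes $t=0$.

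Now put $t=\{a,b\}-\{b,a\}^{(12)}$. By (2),
$$r_{13}r_{24}(u\otimes v\otimes t)=0\qquad\text{for all }u,v\in V.$$
Apply (3) twice, reordering the factors as needed. Since $r_{24}$ does not touch the first factor, letting $u$ vary gives $r_{24}(u\otimes v\otimes t)=0$. Letting $v$ vary then gives $t=0$. ∎

## 4. Proof of (c)

Let $V$ be simple and associative. For $\xi\in V^*$, define an ordinary bilinear product on $V$ by
$$a\cdot_\xi b=(\mathrm{id}\otimes\xi)\{a,b\}.$$
Evaluating (A1) on $a\otimes b\otimes c$ and applying $\mathrm{id}\otimes\xi\otimes\eta$ gives
$$a\cdot_\xi(b\cdot_\eta c)=(a\cdot_\xi b)\cdot_\eta c\qquad(\xi,\eta\in V^*).\tag{4}$$
(A related reading of (A1) as an associative law appears in [CIM, §3].)

Fix $\xi\ne0$. By (4), the kernel $I$ of $x\mapsto a\cdot_\xi x$ satisfies $I\cdot_\eta V\subseteq I$ for every $\eta$. This says that $\{I,V\}\subseteq I\otimes V$. Likewise, the kernel $J$ of $x\mapsto x\cdot_\xi c$ satisfies $\{V,J\}\subseteq J\otimes V$. By (b), both kernels are ideals. So each left or right multiplication is either zero or injective.

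Suppose that $a\cdot_\xi b=0$ with $a,b\neq0$. Then left multiplication by $a$ is zero. So every right multiplication kills $a$, and is therefore zero too. This means that $\{V,V\}\subseteq V\otimes\ker\xi$. Thus $\ker\xi$ is a proper ideal, hence zero, and $r=0$, a contradiction. We have proved that
$$a\cdot_\xi b\neq0\qquad\text{whenever } a,\ b,\ \xi\text{ are all nonzero}.\tag{5}$$

Fix $a\ne0$ and write $\{a,a\}=\sum_{i=1}^m x_i\otimes y_i$. By (5), no nonzero functional kills all the $y_i$. So they span $V$, and $V$ is finite-dimensional.

Finally, let $F$ be algebraically closed. Fix $\xi\neq0$ and put $L_bx=b\cdot_\xi x$. By (5), $L_b$ is invertible for every $b\ne0$. Given $b\in V$, let $\lambda$ be an eigenvalue of $L_a^{-1}L_b$. Then $L_{b-\lambda a}$ is singular, so $b=\lambda a$. Hence $V=Fa$, and $r$ is a nonzero scalar. ∎

This completes the proof of the Theorem.

## 5. A by-product: all simple associative double algebras

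Let $D$ be a finite-dimensional associative division algebra over $F$, not necessarily central. Let $\xi\in D^*$ be a nonzero *trace*, meaning that $\xi(ab)=\xi(ba)$. The form $\xi(ab)$ is nondegenerate, so there are bases $(x_i)$ and $(y_i)$ of $D$ with $\xi(x_iy_j)=\delta_{ij}$. Put
$$\{a,b\}=\sum_i ax_ib\otimes y_i.\tag{6}$$
Such dual-basis tensors are a standard source of solutions of (A1); see [CIM].

**Corollary.** *The simple associative double algebras over $F$ are exactly those of the form* (6).

*Proof.* Let $V$ be simple and associative, fix $\xi\ne0$, and write $ab=a\cdot_\xi b$. By Section 4, this makes $V$ a finite-dimensional associative algebra without zero divisors, hence a division algebra.

Write $\{1,1\}=\sum_i x_i\otimes y_i$, where $(y_i)$ is a basis of $V$. By (4), $a\cdot_\eta b=a(1\cdot_\eta1)b$ for every $\eta$, which is formula (6). Commutativity now gives $\{a,b\}=\sum_i y_i\otimes bx_ia$, and so
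$$ab=\sum_i\xi(bx_ia)\,y_i.$$
Taking $(a,b)=(y_j,1)$ and $(1,y_j)$ gives $\xi(x_iy_j)=\delta_{ij}=\xi(y_jx_i)$. So $(x_i)$ is the dual basis and $\xi$ is a trace.

Conversely, define a bracket on $D$ by (6). It is nonzero. Both sides of (A1) send $a\otimes b\otimes c$ to $\sum_{i,j}ax_ibx_jc\otimes y_i\otimes y_j$. Every functional on $D$ has the form $\xi_p(x)=\xi(px)$, and
$$(\xi_p\otimes\xi_q)\{a,b\}=\xi(paqb).$$
This is unchanged when $(p,a)$ and $(q,b)$ are exchanged, so $r_{21}=r_{12}$. Then (A2) is (A1) with $i$ and $k$ exchanged.

If $I$ is a proper ideal, choose $p\ne0$ with $\xi_p(I)=0$. For $a\in I$ we get $\xi(papb)=0$ for all $b$. Hence $pap=0$ and $a=0$. So the double algebra is simple. ∎
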